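\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Two-loop chiral logarithms in $B\to D\,l\,\nu_l$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the two-loop leading chiral logarithms, $m_\pi^4\log^2 m_\pi^2$, of the amplitudes for $B$ decays to charmed mesons of either parity. We work in $SU(2)$ heavy meson chiral perturbation theory, in the heavy quark limit and at arbitrary recoil. One closed formula, containing only leading order couplings, covers the Isgur-Wise function $\xi$, the functions $\tau_{1/2},\tau_{3/2},\dots$ of the excited doublets, and the subleading function $\xi_3$. It extends to two loops the chiral extrapolation formulae for $h_+$, $h_-$ and their ratio, which enters $B\to D\tau\nu_\tau$. We also show that the leading nonanalytic effect of the positive parity doublet on $\xi$ is cubic in the pion mass and of first order in the inverse mass gap.
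\end{abstract}

Exclusive determinations of $|V_{cb}|$ and tests of lepton universality in $B\to D^{(*)}\tau\nu$ both require the $b\to c$ form factors away from zero recoil. Lattice QCD (LQCD) provides them, and heavy meson chiral perturbation theory (HM$\chi$PT)~\cite{HMChPT} describes their dependence on the light quark mass. The one-loop logarithm of the Isgur-Wise (IW) function $\xi$ was found in refs.~\cite{JS,Goity}. Later work added excited intermediate states~\cite{Falk}, $1/m_Q$ corrections~\cite{BG}, and partial quenching and lattice artifacts~\cite{LatChPT}. Eeg, Fajfer and Kamenik~\cite{EFK1,EFK2,EFK3} gave the one-loop logarithms of $\xi$, $\tau_{1/2}$ and $h_\pm$. For the first two they included the terms $m_\pi^4\log m_\pi^2/\Delta_{SH}^2$, where $\Delta_{SH}$ is the gap between the lowest doublets of opposite parity. Recent LQCD analyses still use one-loop logarithms, supplemented by polynomials~\cite{JLQCD,FNAL}.

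At order $m_\pi^4$, however, the dominant term in the chiral limit is a two-loop double logarithm. Leading logarithms beyond one loop are known for light mesons~\cite{BCE} and for the nucleon mass and axial charge~\cite{BV,BM,BGGM}. To our knowledge they have not been calculated for a heavy-to-heavy form factor, where they depend on two velocities. We calculate them here. The derivation, given in the appendices, uses three established ideas: the description of an IW function by a Wilson line with a cusp~\cite{KR}, non-Abelian exponentiation~\cite{Webs}, and Weinberg's relation between double poles and double logarithms~\cite{Weinberg}.

\medskip
We begin with the setting and the general result. We work with two degenerate light flavors, in the heavy quark limit, at fixed $w=v\cdot v'$. The pion mass is small compared with the gaps between doublets. Doublets other than the external ones then contribute only through local operators. An excited final doublet is treated as stable, so that its decay channels also enter only through local operators. This is an assumption, shared with the $1/\Delta_{SH}$ expansion of ref.~\cite{EFK1}. It is not needed for $\xi$, $\xi_3$ or $h_\pm$.

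The light degrees of freedom have spin $\frac12\vec\sigma$ in the $B$ meson, and spin $\frac12\vec\Sigma'$ of magnitude $j'$ in the charmed meson. They couple to the pion axial current through $g\vec\sigma$ and $g'\vec\Sigma'$. In the conventions of ref.~\cite{EFK1}, $g'=g$ for the $\frac12^-$ doublet and $g'=\tilde g$ for the $\frac12^+$ doublet. Each form factor $\Phi$ is characterized by three numbers, derived in Appendix~\ref{app:diagrams}:
\begin{equation}
\begin{array}{c|ccccc}
\Phi & \xi & \tau_{1/2} & \tau_{3/2} & \text{any doublet} & \xi_3\\ \hline
\lambda_\perp & 2 & -2 & 4 & 2\kappa & 0\\
\lambda_3 & 1 & 1 & 1 & 1 & -1\\
\nu & 2 & 2 & 14 & 4\kappa^2-2 & 2
\end{array}
\label{eq:table}
\end{equation}
Here $\kappa=\pm(j'+\frac12)$ for a doublet of parity $\pm(-1)^{j'+1/2}$. The recoil dependence involves the functions
\begin{equation}
r=\frac{\log(w+\sqrt{w^2-1})}{\sqrt{w^2-1}},\qquad
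p=-\frac{dr}{dw}=\frac{wr-1}{w^2-1},\qquad
q=\frac{r-wp}{2},
\end{equation}
which at $w=1$ equal $1$, $\frac13$ and $\frac13$. With $m_\pi$ the full pion mass and $f\approx120$~MeV the decay constant in the chiral limit, we set
\begin{equation}
L=\frac{m_\pi^2}{(4\pi f)^2}\log\frac{m_\pi^2}{\mu^2}.
\end{equation}
Our main result is that, through order $m_\pi^4$,
\begin{equation}
\Phi=\Phi^{\Tree}\Big\{1+K_1L+\big(K_2+\tfrac12K_1^2\big)L^2
+c_2m_\pi^2+c_3m_\pi^3+m_\pi^4\Big(c_4+c_4'\log\frac{m_\pi^2}{\mu^2}\Big)\Big\},
\label{eq:main}
\end{equation}
where
\begin{align}
K_1={}&\tfrac32gg'(\lambda_\perp r+\lambda_3)-\tfrac34\big[3g^2+(\nu+1)g'^2\big],\label{eq:K1}\\
K_2={}&\tfrac32(1-wr)+\tfrac32(g^2+g'^2)(w^2-1)+6g^4+\nu(\nu+1)g'^4\nonumber\\
&+\tfrac34g^2g'^2X-\tfrac32gg'(2g^2+\nu g'^2)Y,\label{eq:K2}\\
X={}&\tfrac12(\lambda_\perp^2+\nu)(1+p)+\lambda_\perp\lambda_3(w+q)+2(wr-p),\label{eq:X}\\
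Y={}&\tfrac16\lambda_\perp(6r+w-3q)+\tfrac16\lambda_3(2w^2+5-3p).\label{eq:Y}
\end{align}
The coefficient $K_1$ reproduces the one-loop logarithms of refs.~\cite{JS,EFK1,EFK2}, and $K_2$ is new. If $L$ is defined with the full decay constant $f_\pi=f(1-2L+\dots)$, then $K_2$ is replaced by $K_2-4K_1$.

The remaining coefficients are functions of $w$ which contain higher order couplings. For example, multiplying the weak vertex by the trace of two pion axial currents gives an allowed operator whose tadpole shifts $c_4'$. Thus $K_1$ and $K_2$ are the only coefficients in eq.~(\ref{eq:main}) which the leading order couplings determine.

For the two lowest doublets, eqs.~(\ref{eq:K1})--(\ref{eq:Y}) become
\begin{align}
K_1^{\xi}={}&3g^2(r-1),\nonumber\\
K_2^{\xi}={}&\tfrac32(1-wr)+3g^2(w^2-1)+\tfrac14g^4\big[37-2w-8w^2+(6w-33)r-15(w-1)p\big],
\label{eq:xi}\\[4pt]
K_1^{\tau_{1/2}}={}&\tfrac32g\tilde g(1-2r)-\tfrac94(g^2+\tilde g^2),\nonumber\\
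K_2^{\tau_{1/2}}={}&\tfrac32(1-wr)+\tfrac32(g^2+\tilde g^2)(w^2-1)+6(g^4+\tilde g^4)\nonumber\\
&+\tfrac34g^2\tilde g^2\big[3-2w+(2w-1)r+(w+1)p\big]\nonumber\\
&+\tfrac12g\tilde g(g^2+\tilde g^2)\big[9r-2w^2+2w-5+3(w+1)p\big].
\label{eq:tau}
\end{align}
Both coefficients of $\xi$ vanish at $w=1$, as heavy quark symmetry requires. Unlike the one-loop logarithm, the double logarithm survives when the axial couplings are set to zero. The term $\frac32(1-wr)$ is fixed by the isospin of the meson and is common to all the form factors. For the slope of $\xi$ we obtain
\begin{equation}
\xi'(1)=\xi'(1)^{\Tree}-g^2L-(1-6g^2+2g^4)L^2+\dots,
\label{eq:slope}
\end{equation}
where the dots, here and in the extrapolation formulae below, stand for the terms with the $c_i$.

The positive parity doublet does not affect $K_1^\xi$ or $K_2^\xi$. According to ref.~\cite{EFK1} it first contributes at order $1/\Delta_{SH}^2$. This is true of the logarithms, but not of the cubic term. Let $h$ be the pion coupling between the two doublets. The two one-loop diagrams with a single positive parity propagator and a $\tau_{1/2}$ vertex give, in the $v'$ rest frame,
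\begin{equation}
\delta\xi=-\frac{3gh}{f^2}\,\tau_{1/2}\sqrt{\frac{w-1}{w+1}}
\int\frac{d^3k}{(2\pi)^32\omega}\,\frac{k_3}{\omega}\,\frac{v\cdot k}{\Delta_{SH}+v\cdot k},
\qquad v\cdot k=w\omega+\sqrt{w^2-1}\,k_3 .
\end{equation}
Here $\omega^2=\vec k^2+m_\pi^2$. Each diagram carries a factor $3/(2f^2)$, the vertices $gk_3$ and $h\,v\cdot k$, and two energy denominators. The square root is the ratio of the light spinor overlaps in the $\tau_{1/2}$ and $\xi$ vertices. The overall sign is a convention for $h\tau_{1/2}$, which we choose to agree with ref.~\cite{EFK1}.

Terms nonanalytic in $m_\pi^2$ come from $k\sim m_\pi$, where the integrand may be expanded in $1/\Delta_{SH}$. With the above measure, $k_3^2/\omega$ integrates to $m_\pi^3/(24\pi)$, and the nonanalytic part of the integral of $k_3^2$ is $-m_\pi^4\log(m_\pi^2/\mu^2)/(64\pi^2)$. Hence
\begin{equation}
\delta\xi=-\frac{gh}{f^2}(w-1)\,\tau_{1/2}(w)
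\left[\frac{m_\pi^3}{8\pi\Delta_{SH}}+\frac{3w\,m_\pi^4}{32\pi^2\Delta_{SH}^2}\log\frac{m_\pi^2}{\mu^2}\right]
\label{eq:cubic}
\end{equation}
up to analytic terms and higher orders. The second term is the one given in refs.~\cite{EFK1,EFK3}. The first is a contribution to $c_3$ and is absent from their expanded formulae. It dominates the second term in the chiral limit. It also dominates the $h^2$ terms, which start at order $1/\Delta_{SH}^2$.

Table~\ref{tab:size} shows the size of the logarithms for the parameters of ref.~\cite{EFK1}. The double logarithm is below a tenth of the single one at the physical pion mass, and reaches about a quarter of it at $300$~MeV. For $h=-0.5$, $\tau_{1/2}(1)=0.38$, $\Delta_{SH}=400$~MeV and $m_\pi=140$~MeV, the two terms of eq.~(\ref{eq:cubic}) change $\xi'(1)$ by $+0.0022$ and $-0.0007$. The logarithms depend on $\mu$, so these numbers indicate sizes and are not predictions.

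\begin{table}[t]
\centering
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{$m_\pi=140$ MeV} & \multicolumn{2}{c}{$m_\pi=300$ MeV}\\
 & $L$ term & $L^2$ term & $L$ term & $L^2$ term\\ \hline
$\xi'(1)$ & 0.012 & 0.0010 & 0.034 & 0.008\\
$\tau_{1/2}(1)/\tau_{1/2}(1)^{\Tree}$ & 0.025 & 0.0011 & 0.071 & 0.009\\
$\xi_3(1)/\xi_3(1)^{\Tree}$ & 0.073 & 0.0057 & 0.206 & 0.045
\end{tabular}
\caption{One- and two-loop leading logarithms for $g=0.6$, $\tilde g=-0.1$, $f=120$~MeV and $\mu=1$~GeV.}
\label{tab:size}
\end{table}

\medskip
We now turn to the $B\to D$ form factors, defined by
\begin{equation}
\langle D(v')|\bar c\gamma_\mu b|B(v)\rangle=\sqrt{m_Bm_D}\,\big[h_+(v+v')_\mu+h_-(v-v')_\mu\big].
\end{equation}
Let $h_-^*$ be the analogue of $h_-$ for $B^*\to D^*$, and $\bar\Lambda$ the difference between the meson and heavy quark masses. With tree level matching, and at the first nonvanishing order in $1/m_Q$~\cite{EFK2},
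\begin{equation}
h_+=\xi,\qquad
h_-^*=-\Big(\frac1{2m_c}-\frac1{2m_b}\Big)\bar\Lambda\,\xi,\qquad
h_--h_-^*=\Big(\frac1{m_c}-\frac1{m_b}\Big)\xi_3 .
\end{equation}
One-loop corrections to $\bar\Lambda$ start at order $m_\pi^3$ and two-loop corrections at $m_\pi^5$, so $\bar\Lambda$ contains neither $L$ nor $L^2$. Therefore $h_+$ and $h_-^*$ obey eq.~(\ref{eq:main}) with the coefficients (\ref{eq:xi}). The difference $h_--h_-^*$ obeys it with
\begin{equation}
K_1^{\xi_3}=-6g^2,\qquad
K_2^{\xi_3}=\tfrac32(1-wr)+3g^2(w^2-1)+\tfrac14g^4\big[71+8w^2+6wr-15p\big].
\label{eq:xi3}
\end{equation}
The leading logarithm of $\xi_3$ is independent of the recoil at one loop, but not at two. In the ratio which governs the scalar form factor in $B\to D\tau\nu$, the $g^0$ and $g^2$ parts of the double logarithm cancel:
\begin{align}
\frac{h_-}{h_+}={}&\Big(\frac{h_-^*}{h_+}\Big)^{\Tree}
+\Big(\frac{h_--h_-^*}{h_+}\Big)^{\Tree}\Big\{1-3g^2(r+1)L\nonumber\\
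&+\tfrac14g^4\big[18(r+1)^2+34+2w+16w^2+33r+15(w-2)p\big]L^2\Big\}+\dots
\label{eq:ratio}
\end{align}
At zero recoil the curly bracket equals $1-6g^2L+38g^4L^2$.

\medskip
In summary, we have obtained the two-loop leading chiral logarithms of $\xi$, $\tau_{1/2}$, $h_\pm$ and the IW functions of the higher doublets, with their full recoil dependence. They can be added to LQCD extrapolations without new parameters. An extrapolation complete through order $m_\pi^4$ must also contain the terms $m_\pi^3$ and $m_\pi^4\log m_\pi^2$, and the positive parity states first appear nonanalytically in the former. We have not included the $D^*$--$D$ splitting, which is comparable to the physical pion mass, or the other $1/m_Q$ corrections to the two-loop terms.

\appendix

\section{Two-loop diagrams}\label{app:diagrams}

\paragraph{Feynman rules.}
We use Euclidean space with $d=4-2\epsilon$ and $w=\cos\theta$, $0<\theta<\pi$. The diagrams depend on $w$ through the squared distances $s^2+s'^2+2wss'$, with $s,s'>0$, and continue analytically to $w>1$. We write the Goldstone field as $u=\exp(i\vec\tau\cdot\vec\varphi)$, with $u^2$ the usual chiral matrix, and denote the lowest order pion mass by $M$. To the order needed, the pion Lagrangian and the vector and axial currents are
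\begin{align}
\mathcal L_\pi&=f^2\Big\{(\partial\vec\varphi)^2+M^2\vec\varphi^{\,2}-\tfrac43\big[\vec\varphi^{\,2}(\partial\vec\varphi)^2-(\vec\varphi\cdot\partial\vec\varphi)^2\big]-\tfrac13M^2(\vec\varphi^{\,2})^2\Big\},\nonumber\\
\mathcal V_\mu&=i\vec\tau\cdot(\vec\varphi\times\partial_\mu\vec\varphi),\qquad
\mathcal A_\mu=\vec\tau\cdot\Big[\partial_\mu\vec\varphi-\tfrac23\big(\vec\varphi^{\,2}\partial_\mu\vec\varphi-\vec\varphi\,(\vec\varphi\cdot\partial_\mu\vec\varphi)\big)\Big].
\end{align}
The four-pion term of $\mathcal V$ could only be contracted with itself, which gives zero by isospin. The loop measure and the tadpole are
\begin{equation}
\int_k=\frac{\mu^{2\epsilon}}{2f^2}\int\frac{d^dk}{(2\pi)^d}\frac1{k^2+M^2},\qquad
T=\int_k1=\frac{M^2}{2(4\pi f)^2}\Big(-\frac1\epsilon+\log\frac{M^2}{\mu^2}+\dots\Big).
\end{equation}

The heavy meson moves along $x=sv$ for $s<0$ and along $x=sv'$ for $s>0$. As spin axes on the two legs we take $e_{1,2}=e'_{1,2}$ orthogonal to both velocities, $e_3=(v'-wv)/\sin\theta$ and $e_3'=(wv'-v)/\sin\theta$. Other continuations of the spin algebra to $d$ dimensions do not change the leading poles. The heavy quark spin decouples, and the leading order amplitude is the expectation value of
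\begin{equation}
W=\mathrm P\,e^{-\int_0^Sds\,(v'\cdot\mathcal V+g'\Sigma_i'\,e_i'\cdot\mathcal A)}\;J\;
\mathrm P\,e^{-\int_{-S}^0ds\,(v\cdot\mathcal V+g\sigma_i\,e_i\cdot\mathcal A)},\qquad S\to\infty .
\end{equation}
The weak vertex $J$ acts on the light spin only. It contains no pions at leading order, since the current is a chiral singlet.

For a pion of momentum $k$, a derivative gives $-ik$ at its earlier end and $ik$ at its later end. An interval between neighboring vertices, the cusp included, gives $i/(v\cdot P+i0)$ or $i/(v'\cdot P+i0)$, where $P$ is the total momentum of the pions in flight. We abbreviate
\begin{equation}
a=v\cdot k,\quad b=v'\cdot k,\quad \alpha=v\cdot l,\quad \beta=v'\cdot l,\quad k_i=e_i\cdot k,\quad k_i'=e_i'\cdot k,
\end{equation}
and similarly $l_i$, $l_i'$. All linear denominators carry $+i0$.

\paragraph{The weak vertex.}
The numbers in eq.~(\ref{eq:table}) are defined by
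\begin{equation}
\sum_{i=1,2}\Sigma_i'J\sigma_i=\lambda_\perp J,\qquad \Sigma_3'J\sigma_3=\lambda_3J,\qquad \nu=\vec\Sigma'^2-1 .
\label{eq:lambda}
\end{equation}
For a leading IW function, $J$ conserves the spin projection $m=\pm\frac12$ on the recoil axis, and parity relates the two projections~\cite{FalkSpin}. Explicitly, $J|m\rangle\propto\langle n\,0;\frac12m|j'm\rangle\,|j'm\rangle$, where $n=j'\mp\frac12$ is chosen so that the parity of the doublet is $(-1)^{n+1}$. The Clebsch-Gordan coefficient is even in $m$ for $\kappa>0$ and odd for $\kappa<0$. The spin raising operator takes $|j',-\frac12\rangle$ to $|\kappa|\,|j',\frac12\rangle$. It follows that $\lambda_\perp=2\kappa$ and $\lambda_3=1$, while $\nu=4j'(j'+1)-1=4\kappa^2-2$.

The function $\xi_3$ is the coefficient of $-\gamma_\mu$, acting on the light spinors, in the matrix element of $\bar c_{v'}\Gamma iD_\mu b_v$~\cite{EFK2}. The other structures are $v_\mu$ and $v'_\mu$, so the component along $e_2$ isolates $\xi_3$. Between spinors of velocities $v$ and $v'$, $\gamma_2$ reduces to a multiple of $\sigma_1$. Thus $J\propto\sigma_1$, which gives $\lambda_\perp=0$, $\lambda_3=-1$ and $\nu=2$.

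In all cases $\Sigma_3'^2J=J$ and $(\Sigma_1'^2+\Sigma_2'^2)J=\nu J$. We use an index $I\in\{\perp,3\}$, with $\nu_\perp=\nu$, $\nu_3=1$ and $k_\perp k_\perp'\equiv k_1^2$.

\paragraph{Exponentiation.}
Write $\langle W\rangle=Je^{E}$. Consider first the diagrams with four one-pion vertices. Each pion propagator is diagonal in the spin index. If both its ends are on one leg it is proportional to $\delta_{ij}$. By eq.~(\ref{eq:lambda}), the spin-isospin factor of two nested or disjoint pions is then the product of their one-loop factors. Half the square of the one-loop term is the sum over all orderings with this product factor. So only the crossed orderings remain in $E$, each weighted by its own factor minus the product factor. The other two-loop diagrams enter $E$ unchanged.

Let $C$ be the part of $E$ with vertices on both legs. Let $C_0$ and $C_0'$ be the same quantity for a straight line of the initial or final doublet, with $J=1$. To normalize the states we divide $\langle W\rangle$ by the square roots of the two straight-line amplitudes. Terms confined to one leg cancel, and
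\begin{equation}
\log(\Phi/\Phi^{\Tree})=C-\tfrac12C_0-\tfrac12C_0' .
\label{eq:norm}
\end{equation}
This includes the wave function renormalization, $Z=e^{-C_0}$.

\paragraph{The contributions to $C$.}
One-pion exchange gives
\begin{equation}
C_1=-3gg'\sum_I\lambda_I\int_k\frac{k_Ik_I'}{ab}.
\end{equation}
At two loops there are five classes of diagrams.

(i) \emph{Tadpoles.} Closing a loop on the three-pion term multiplies each axial vertex by $1-\frac43T$. Closing one in $\mathcal L_\pi$ multiplies the kinetic term by $1-\frac83T$ and the mass term by $1-\frac23T$. The vertex factors cancel against the residue of the propagator. The net effect is to replace $M^2$ by $M^2(1+2T)$ in $C_1$.

(ii) \emph{Two crossed pions, both spanning the cusp.} The isospin factor is $\tau^c\tau^e\tau^c\tau^e=-3$, against $9$ for the product. The spin factor is $\Sigma_j'\Sigma_i'J\sigma_j\sigma_i$. Using $\sigma_j\sigma_i=2\delta_{ij}-\sigma_i\sigma_j$, it becomes $(2\delta_{II'}\nu_I-\lambda_I\lambda_{I'})J$. After the product $9\lambda_I\lambda_{I'}$ is subtracted,
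\begin{equation}
C_X=-6g^2g'^2\sum_{I,I'}(\lambda_I\lambda_{I'}+\delta_{II'}\nu_I)\int_k\int_lR^X_{II'},\qquad
R^X_{II'}=\frac{k_Ik_I'\,l_{I'}l_{I'}'}{a(a+\alpha)(b+\beta)\beta}.
\end{equation}

(iii) \emph{Two crossed pions, one confined to a leg.} On a leg with $\vec\Sigma^2=N$ one has $\Sigma_i\Sigma_j\Sigma_i=(N-4)\Sigma_j$. The weight is therefore $-3(N-4)-9N=-12(N-1)$, times $\lambda_I$. The integrals for the two legs are equal by reflection, so
\begin{equation}
C_Y=-12gg'(2g^2+\nu g'^2)\sum_I\lambda_I\int_k\int_lR^Y_I,\qquad
R^Y_I=\frac{k_1^2\,l_Il_I'}{a(a+\alpha)\alpha\beta}.
\end{equation}

(iv) \emph{Two $\mathcal V$ vertices.} Their contraction is $-6(G\,\partial_s\partial_{s'}G-\partial_sG\,\partial_{s'}G)$, where $G$ is the propagator of $\varphi$ between the points $s$ and $s'$. In momentum space this is $-3(a-\alpha)(b-\beta)$. Including the two intervals,
\begin{equation}
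C_U=3\int_k\int_lR^U,\qquad R^U=\frac{(a-\alpha)(b-\beta)}{(a+\alpha)(b+\beta)}.
\end{equation}

(v) \emph{One $\mathcal V$ vertex and two axial vertices.} The self-contraction of $\mathcal V$ vanishes, so both pions end on it. The integrand is odd in $k_i$ if $i=1,2$. It is also odd in $k_i$ if the axial vertex is on the same leg as $\mathcal V$. Hence both axial vertices lie on the other leg and have $i=3$, and the spin factor is one. Suppose they are on the first leg. They give $-g^2k_3l_3$. The vertex $\mathcal V$ and the isospin sum give $-6i(b-\beta)$. The intervals give $i^3/[a(a+\alpha)(b+\beta)]$, and the expansion of the exponentials gives $(-1)^3$. Symmetrizing in $k$ and $l$ and adding the mirror diagram,
\begin{equation}
C_V=3(g^2+g'^2)\int_k\int_lR^V,\qquad R^V=\frac{k_3l_3}{a\alpha}\,R^U .
\end{equation}

\section{Double poles of the loop integrals}\label{app:poles}

Each integrand $R$ above is homogeneous of degree zero in $(k,l)$. It has expansions
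\begin{equation}
R(k,tl)=\sum_{n\ge0}t^nR_n,\qquad R(tk,l)=\sum_{n\ge0}t^n\tilde R_n ,
\end{equation}
whose coefficients are sums of products of a function of $k$ and a function of $l$. Let $\av{\cdots}$ now denote the average over independent four-dimensional Gaussian vectors $k$ and $l$ with unit covariance. We claim that
\begin{equation}
\int_k\int_lR=T^2\Big[\tfrac12\big\langle R_0+\tilde R_0\big\rangle+\tfrac14\big\langle R_2+\tilde R_2\big\rangle+O(\epsilon)\Big].
\label{eq:lemma}
\end{equation}

\paragraph{Proof.}
Let $\rho(z)$ be the average of $R$ over the directions of $k$ and $l$ at fixed $z=l^2/k^2$. The integral over the common scale follows from partial fractions and $\int_0^\infty dx\,x^{c-1}/(1+x)=\pi/\sin\pi c$. The same formula gives $T$, and we obtain the exact relation
\begin{equation}
\int_k\int_lR=T^2\,\frac{\tan\pi\epsilon}{2\pi}\int_0^\infty\frac{dz}{z}\,\frac{z^{-1+\epsilon}-z^{2-\epsilon}}{1-z}\,\rho(z),
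\label{eq:exact}
\end{equation}
understood by analytic continuation in $\epsilon$. We need the pole of the $z$ integral at $\epsilon=0$.

Since all denominators carry $+i0$, $R$ is a tempered distribution: it is a polynomial times the Fourier transform of the region of ordered vertex positions. The weight in eq.~(\ref{eq:exact}) is smooth, also at $z=1$. A smoothly cut off range of $z$ away from $0$ and $\infty$ therefore amounts to pairing $R$ with a smooth, compactly supported function of $k^2$ and $l^2$. This has no pole in $d$.

For $z=t^2\to0$ we first average over the direction of $k$. Feynman parameters combine the $k$-dependent denominators into powers of $a+xt\alpha+i0$ and $b+x't\beta+i0$, with $0\le x,x'\le1$. The average is an integral over the unit disc in the $(v,v')$ plane. The lines $a=0$ and $b=0$ cross each other and the boundary transversally, so there is no pinch, and the result is a smooth function of $tl$ near zero. Its Taylor series may be averaged over the direction of $l$ term by term. Thus $\rho\sim\sum_n\rho_nz^{n/2}$, where $\rho_n$ is the direction average of $R_n$.

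Expanding $1/(1-z)$, we see that the end point $z=0$ gives the pole $(\rho_0+\rho_2)/\epsilon$. The weight is invariant under $z\to1/z$, so the other end point gives the same expression for $\tilde R$. Finally, in four dimensions $\av{k^2}=4$ and $\av{1/k^2}=\frac12$, so $\rho_0=\av{R_0}$ and $\rho_2=\frac12\av{R_2}$. This proves eq.~(\ref{eq:lemma}).

\paragraph{Gaussian averages.}
The variables $a$ and $b$ have unit variance and covariance $w$. For a function $U(a,b)$, integration by parts gives
\begin{gather}
\av{aU}=\av{(\partial_a+w\partial_b)U},\qquad
\partial_w\av{U}=\av{\partial_a\partial_bU},\qquad
\av{k_3U}=\sin\theta\av{\partial_bU},\nonumber\\
\av{k_Ik_I'U}=\mathcal D_I\av{U},\qquad \mathcal D_\perp=1,\qquad \mathcal D_3=w+(w^2-1)\partial_w .
\label{eq:parts}
\end{gather}
From $1/(a+i0)=-i\int_0^\infty ds\,e^{ias}$ we find $\av{a^{-2}}=-1$, $\av{a^{-4}}=\frac13$ and
\begin{equation}
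\av{\frac1{ab}}=-\int_0^\infty ds\,ds'\,e^{-(s^2+s'^2+2wss')/2}=-\frac{\theta}{\sin\theta}=-r .
\end{equation}
The first two relations in eq.~(\ref{eq:parts}) then give
\begin{equation}
\av{\frac ab}=w,\qquad \av{\frac1{a^2b^2}}=p,\qquad \av{\frac1{a^3b}}=q ,
\end{equation}
and all averages are symmetric under $a\leftrightarrow b$. From $(w^2-1)p=wr-1$ one finds $2wq+p=1$ and
\begin{equation}
\mathcal D_31=w,\qquad \mathcal D_3w=2w^2-1,\qquad \mathcal D_3r=1,\qquad \mathcal D_3p=r-2wp,\qquad \mathcal D_3q=p .
\end{equation}

\paragraph{Evaluation.}
We write $\simeq$ for equality of the leading poles. The one-loop integrand has degree zero, so its integral is $T$ times its direction average:
\begin{equation}
C_1\simeq3gg'(\lambda_\perp r+\lambda_3)\,T .
\label{eq:C1}
\end{equation}

For $R^X_{II'}$ we have $R_0=0$ and
\begin{equation}
R_2=-k_Ik_I'\,l_{I'}l_{I'}'\Big(\frac{\alpha}{\beta}\,\frac1{a^3b}+\frac1{a^2b^2}\Big).
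\end{equation}
Thus $\av{R_2}=-x_{II'}$, with $x_{II'}=(\mathcal D_Iq)(\mathcal D_{I'}w)+(\mathcal D_Ip)(\mathcal D_{I'}1)$. Explicitly,
\begin{equation}
x_{\perp\perp}=\tfrac12(1+p),\qquad x_{\perp3}=w-q,\qquad x_{3\perp}=2q,\qquad x_{33}=wr-p .
\end{equation}
The other expansion exchanges $I$ and $I'$. Therefore
\begin{equation}
\int_k\int_lR^X_{II'}\simeq-\tfrac14(x_{II'}+x_{I'I})T^2,\qquad C_X\simeq3g^2g'^2X\,T^2,
\label{eq:CX}
\end{equation}
with $X$ as in eq.~(\ref{eq:X}).

For $R^Y_I$ we have $\tilde R_0=0$ and
\begin{equation}
R_0=\frac{k_1^2}{a^2}\,\frac{l_Il_I'}{\alpha\beta},\qquad
R_2=\frac{k_1^2}{a^4}\,\frac{l_Il_I'\,\alpha}{\beta},\qquad
\tilde R_2=-k_1^2\,\frac{l_Il_I'}{\alpha^3\beta}.
\end{equation}
Their averages are $\mathcal D_Ir$, $\frac13\mathcal D_Iw$ and $-\mathcal D_Iq$. Therefore
\begin{equation}
\int_k\int_lR^Y_I\simeq\tfrac1{12}\mathcal D_I(6r+w-3q)\,T^2,\qquad C_Y\simeq-6gg'(2g^2+\nu g'^2)Y\,T^2,
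\label{eq:CY}
\end{equation}
with $Y$ as in eq.~(\ref{eq:Y}).

The integrands $R^U$ and $R^V$ are symmetric in $k$ and $l$, so their two expansions contribute equally. We have $R^U_0=1$ and
\begin{equation}
R^U_2=\frac{2\alpha^2}{a^2}+\frac{2\beta^2}{b^2}+\frac{4\alpha\beta}{ab},\qquad \av{R_2^U}=-4-4wr .
\end{equation}
The third relation in eq.~(\ref{eq:parts}) gives $\av{R^V_0}=0$ and $\av{R^V_2}=\sin^2\theta\,(0-8wq-4p)=4(w^2-1)$. Therefore
\begin{equation}
C_U\simeq-3(1+2wr)\,T^2,\qquad C_V\simeq6(g^2+g'^2)(w^2-1)\,T^2 .
\label{eq:CUV}
\end{equation}

On a straight line with $\vec\Sigma^2=N$, the three crossed diagrams have the common weight $-3N(N-4)-9N^2=-12N(N-1)$. By eqs.~(\ref{eq:CX}) and~(\ref{eq:CY}) at $w=1$, their integrals add up to $(-\frac13+\frac12+\frac12)T^2$. Apart from the mass shift (i),
\begin{equation}
C_0\simeq3Ng^2T-\big[9+8N(N-1)g^4\big]T^2 ,
\label{eq:C0}
\end{equation}
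with $N=3$. The same formula gives $C_0'$, with $N=\nu+1$ and $g\to g'$.

The mass shift multiplies the leading pole of each one-loop term by $1+2T$. Inserting eqs.~(\ref{eq:C1}), (\ref{eq:CX}), (\ref{eq:CY}), (\ref{eq:CUV}) and~(\ref{eq:C0}) in eq.~(\ref{eq:norm}), we obtain for the bare diagrams with leading order vertices
\begin{equation}
\log(\Phi/\Phi^{\Tree})\simeq K_1\,(2T)+(K_2+K_1)\,(2T)^2,
\label{eq:bare}
\end{equation}
with $K_1$ and $K_2$ given by eqs.~(\ref{eq:K1}) and~(\ref{eq:K2}).

\section{Renormalization and checks}

We now include all higher order operators of the Lagrangian and the current. At order $M^2$ they cancel the one-loop pole and leave $K_1L_M$ plus an analytic term, where $L_M$ is $L$ with $m_\pi\to M$. At order $M^3$ there are one-loop diagrams with one subleading vertex. Their radial integrals have odd degree of divergence, so they give neither a pole nor a logarithm.

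At order $M^4$, $\log\Phi$ has the form
\begin{equation}
M^4\Big[d_2\,(M^2/\mu^2)^{-2\epsilon}+d_1\,(M^2/\mu^2)^{-\epsilon}+d_0\Big],
\end{equation}
where $d_n$ collects the terms with $n$ loops and does not depend on $M$. By power counting, $d_2$ contains only leading order vertices. Each $d_n$ has at most a double pole, $\hat d_n/\epsilon^2$. The term $\epsilon^{-1}\log M^2$ cannot be cancelled by $d_0$, so $\hat d_1=-2\hat d_2$. This is Weinberg's condition~\cite{Weinberg,BCE}. The coefficient of $M^4\log^2(M^2/\mu^2)$ is then $2\hat d_2+\frac12\hat d_1=\hat d_2$.

The renormalized leading logarithms thus follow from eq.~(\ref{eq:bare}) by the replacement $2T\to L_M$. Since $m_\pi^2=M^2[1+L_M+O(M^2)]$, we have $L=L_M+L_M^2$ up to lower logarithms. The leading logarithms of $\log\Phi$ are therefore $K_1L+K_2L^2$. Exponentiating gives eq.~(\ref{eq:main}) and completes the derivation.

We close with three checks. The first two use the fact that a static nucleon has the same leading order Lagrangian as a $j=\frac12$ doublet, with $F^2=f^2/2$.

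\emph{Wave function renormalization.} Write $Z^{-1}=e^{C_0}=1-Z_1-Z_2$. Equation~(\ref{eq:C0}), with the mass shift included, gives $Z_2\simeq\frac34(10g^4-24g^2+12)T^2$. The double logarithm of this bare two-loop quantity is
\begin{equation}
\frac{3M^4}{2048\pi^4F^4}\,(10g^4-24g^2+12)\log^2\frac M\mu .
\end{equation}
All three coefficients agree with the explicit two-loop calculation in eq.~(29) of ref.~\cite{BGGM}, which is printed with an additional overall factor of the coupling.

\emph{Axial charge.} The highest power of $g$ in the nucleon axial charge comes from $J=\sigma_3\tau^3$ at $w=1$. The one-loop term of eq.~(\ref{eq:norm}) is then $(1-9)g^2T$. The weights of classes (ii) and (iii) are $25-1$ and $1-9$, so the two-loop term is $(-8-8+48)g^4T^2$. Exponentiation gives $(32+32)g^4T^2$. The double logarithm in the charge is thus $16g^5M^4\log^2(M/\mu)/(4\pi F)^4$, in agreement with refs.~\cite{BM,BGGM}.

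\emph{Recoil dependence.} The term $C_U$ can be found without eq.~(\ref{eq:lemma}). At fixed $P=k+l$, the loop integral of $(k-l)_\mu(k-l)_\nu$ is transverse to $P$, up to a constant which gives a scaleless integral. Averaging over the direction of $P$ gives $C_U\simeq-(1+2wr)\int_k\int_l(k-l)^2/P^2$. Dropping scaleless terms again, we may replace $(k-l)^2$ by $-4M^2-P^2$. The standard vacuum integral $\int_k\int_lM^2/P^2=-(d-2)T^2/[2(d-3)]$ then reproduces $C_U$ in eq.~(\ref{eq:CUV}).

\begin{thebibliography}{99}
\bibitem{HMChPT} M.~B.~Wise, Phys. Rev. D {\bf 45}, R2188 (1992); G.~Burdman and J.~F.~Donoghue, Phys. Lett. B {\bf 280}, 287 (1992).
\bibitem{JS} E.~Jenkins and M.~J.~Savage, Phys. Lett. B {\bf 281}, 331 (1992).
\bibitem{Goity} J.~L.~Goity, hep-ph/9206230; P.~Cho, Nucl. Phys. B {\bf 396}, 183 (1993).
\bibitem{Falk} A.~F.~Falk, Phys. Lett. B {\bf 305}, 268 (1993).
\bibitem{BG} L.~Randall and M.~B.~Wise, Phys. Lett. B {\bf 303}, 135 (1993); C.~G.~Boyd and B.~Grinstein, Nucl. Phys. B {\bf 451}, 177 (1995).
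\bibitem{LatChPT} M.~J.~Savage, hep-ph/0109190; J.~Laiho and R.~S.~Van de Water, Phys. Rev. D {\bf 73}, 054501 (2006).
\bibitem{EFK1} J.~O.~Eeg, S.~Fajfer and J.~F.~Kamenik, JHEP {\bf 07}, 078 (2007), arXiv:0705.4567.
\bibitem{EFK2} J.~O.~Eeg, S.~Fajfer and J.~F.~Kamenik, arXiv:0807.0202.
\bibitem{EFK3} J.~O.~Eeg, S.~Fajfer and J.~F.~Kamenik, arXiv:0810.0461.
\bibitem{JLQCD} Y.~Aoki {\it et al.} (JLQCD), arXiv:2306.05657.
\bibitem{FNAL} N.~Cassar {\it et al.} (Fermilab Lattice and MILC), arXiv:2603.23702.
\bibitem{BCE} J.~Bijnens, G.~Colangelo and G.~Ecker, Phys. Lett. B {\bf 441}, 437 (1998).
\bibitem{BV} J.~Bijnens and A.~A.~Vladimirov, arXiv:1409.6127.
\bibitem{BM} V.~Bernard and U.-G.~Mei{\ss}ner, Phys. Lett. B {\bf 639}, 278 (2006).
\bibitem{BGGM} V.~Bernard, J.~Gegelia, S.~Ghosh and U.-G.~Mei{\ss}ner, arXiv:2505.05941.
\bibitem{KR} G.~P.~Korchemsky and A.~V.~Radyushkin, Phys. Lett. B {\bf 279}, 359 (1992).
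\bibitem{Webs} J.~G.~M.~Gatheral, Phys. Lett. B {\bf 133}, 90 (1983); J.~Frenkel and J.~C.~Taylor, Nucl. Phys. B {\bf 246}, 231 (1984).
\bibitem{Weinberg} S.~Weinberg, Physica A {\bf 96}, 327 (1979).
\bibitem{FalkSpin} A.~F.~Falk, Nucl. Phys. B {\bf 378}, 79 (1992).
\end{thebibliography}

\end{document}
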